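\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Localizing visibility and Gromov hyperbolicity]{A short proof that visibility together with Gromov hyperbolicity is a local property for the Kobayashi distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Gaussier, Nikolov and Thomas showed that the conjunction of visibility and Gromov hyperbolicity, for the Kobayashi distance of a bounded domain in $\C^d$, can be tested locally at the boundary. We give a short proof of their theorem, including the continuous extension of the identity map to the Gromov compactification. The proof rests on an integrated Schwarz lemma and on a single application of the visibility hypothesis. It uses no quasi-geodesics and no geodesic stability.
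\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemann map always extends to the compactification of its image by prime ends. Whether it extends to the Euclidean closure therefore depends only on how these two compactifications are related. In several variables the same strategy is available for domains whose Kobayashi distance is complete and Gromov hyperbolic, because biholomorphisms are isometries and so extend to the Gromov compactifications. One is left with the task of recognizing such domains and of comparing their Gromov and Euclidean boundaries.

This was carried out in \cite{BB} for strongly pseudoconvex domains, in \cite{Z, BGZ} for convex domains, and in \cite{Fia} for pseudoconvex domains of finite type in $\C^2$. The comparison of the two boundaries is governed by {\sl visibility}, which was studied for the Kobayashi distance in \cite{BZ, BNT}. Bracci, Gaussier, Nikolov and Thomas \cite{BGNT} then proved that visibility and Gromov hyperbolicity, taken together, depend only on the shape of the domain near each boundary point. The purpose of this note is to give a short, self-contained proof of their theorem. We first recall their terminology.

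We write $k_\Omega$ for the infinitesimal Kobayashi metric of a bounded domain $\Omega\subset\C^d$ and $K_\Omega$ for its Kobayashi distance. The domain is {\sl complete hyperbolic} if $K_\Omega$ is complete. In this case any $x,y\in\Omega$ are joined by a geodesic, and $[x,y]_\Omega$ stands for any such geodesic. As in \cite{BGNT}, completeness is part of the next two notions.

The space $(\Omega,K_\Omega)$ is {\sl Gromov hyperbolic} if, for some $\delta>0$, each side of each geodesic triangle lies within distance $\delta$ of the union of the other two. Its Gromov compactification is then denoted by $\overline\Omega^G=\Omega\cup\partial_G\Omega$.

Two distinct points $p,q\in\partial\Omega$ satisfy the {\sl visibility condition with respect to $K_\Omega$} if they have disjoint neighborhoods $N_p,N_q$ such that all geodesics from $\Omega\cap N_p$ to $\Omega\cap N_q$ meet one compact subset of $\Omega$. When this holds for all distinct $p,q\in\partial\Omega$, the domain is {\sl visible}.

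\begin{definition}\label{def}
A bounded domain $\Omega\subset\C^d$ is
\begin{itemize}
\item {\sl locally Gromov hyperbolic} if each $p\in\partial\Omega$ has an open neighborhood $U_p$ such that $\Omega\cap U_p$ is a complete hyperbolic domain which is Gromov hyperbolic for $K_{\Omega\cap U_p}$;
\item {\sl locally visible} if each $p\in\partial\Omega$ has open neighborhoods $V_p'\subseteq V_p$ such that $\Omega\cap V_p$ is a complete hyperbolic domain and any two distinct points of $\partial\Omega\cap V_p'$ satisfy the visibility condition with respect to $K_{\Omega\cap V_p}$.
\end{itemize}
No relation between $U_p$ and $V_p$ is assumed.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BGNT}}]\label{main}
For a bounded domain $\Omega\subset\C^d$, the following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is visible and $(\Omega,K_\Omega)$ is Gromov hyperbolic;
\item $\Omega$ is locally visible and locally Gromov hyperbolic.
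\end{enumerate}
When they hold, the identity of $\Omega$ extends to a continuous surjection $\overline\Omega^G\to\overline\Omega$.
\end{theorem}

The proof in \cite{BGNT} turns pieces of geodesics of $\Omega$ into quasi-geodesics of the local domains and applies geodesic stability. It then examines five cases, with subcases, for the limit position of a geodesic triangle.

Later work offers a second route, through the {\sl additive localization} $K_{\Omega\cap U}\le K_\Omega+C$ near a boundary point. This estimate was obtained in \cite{BNT} under a convexity assumption, and by Sarkar \cite{S} under visibility alone. Nikolov, \"Okten and Thomas \cite[Theorems 9 and 15]{NOT} gave a pointwise version, valid also for unbounded and incomplete domains, and deduced that visibility is local; see also \cite{CGMS, NO}. Their method uses visibility to control the error in Royden's localization lemma along almost geodesics, and then treats separately the curves that leave the neighborhood. To reach Theorem~\ref{main} in this way one needs the estimate under a local hypothesis, to pass from $\Omega\cap V_p$ to $\Omega$, and again under a global one, to pass from $\Omega$ to $\Omega\cap U_p$. One must also relate visibility for geodesics to visibility for almost geodesics.

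We too go through additive localization, and the simplification lies in how it is obtained. Let $B$ be a small Euclidean ball centered at $p\in\partial\Omega$, let $x\in\Omega$ be close to $p$, and let $x^*$ be a $K_\Omega$-nearest point to $x$ in $\Omega\setminus B$. On the Kobayashi ball about $x$ that reaches $x^*$, additive localization from the center holds {\sl without any visibility assumption} (Lemma~\ref{ball}). Visibility is then applied once, to a geodesic of $\Omega\cap V_p$ from $x$ to $x^*$. The resulting inequality \eqref{key} yields both estimates needed for the theorem (Proposition~\ref{prop}). The same point $x^*$ serves for $\Omega\cap V_p$ and for $\Omega\cap U_p$, so visibility never has to be transferred from one to the other.

The remaining ingredients have clear precedents. Lemma~\ref{ball} is an integrated form of Royden's lemma \cite{R}. The idea of integrating its exponentially small error is that of \cite{S}, and a multiplicative estimate on Kobayashi balls appears in \cite[Lemma 4.1]{E}. The local nature of completeness is classical, see \cite{JP}. The use of Gromov products to express visibility, and the resulting extension of the identity, go back to \cite[Propositions 2.4, 2.5 and Theorem 3.3]{BNT}. A passage from local to global hyperbolicity, with the local condition imposed on restrictions of $K_\Omega$ itself, is studied in \cite[Section 6.1]{LQWZ}, and we claim no novelty for the corresponding compactness step below. None of these results is assumed here: we use only the textbook facts (K1)--(K3), (G1) and (G2) of Section~\ref{prelim}.

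Following \cite{BGNT}, call $\Omega$ a {\sl Gromov model domain} if it is Gromov hyperbolic and its identity map extends to a homeomorphism $\overline\Omega^G\to\overline\Omega$. The same estimates give the localization of this property.

\begin{corollary}[{\cite[Corollary 1.7]{BGNT}}]\label{model}
A bounded domain $\Omega\subset\C^d$ is a Gromov model domain as soon as each $p\in\partial\Omega$ has an open neighborhood $U_p$ for which $\Omega\cap U_p$ is one.
\end{corollary}

Section~\ref{prelim} contains the estimates. Theorem~\ref{main} and Corollary~\ref{model} are deduced from them in Section~\ref{proofs}.

\section{Preliminary results}\label{prelim}

Let $\Omega\subset\C^d$ be a bounded domain. We normalize the Kobayashi distance of the unit disc by $K_\D(0,\zeta)=\tanh^{-1}|\zeta|$. Holomorphic maps, and in particular inclusions, do not increase $k$ or $K$. We also use the following facts (see \cite{R, JP}, and \cite[I.3.7]{BH} for the Hopf--Rinow theorem).
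\begin{itemize}
\item[(K1)] $K_\Omega(x,y)$ is the infimum of the lengths $\int_0^1k_\Omega(\gamma;\gamma')\,dt$ of the piecewise $C^1$ curves $\gamma$ from $x$ to $y$ in $\Omega$.
\item[(K2)] $K_\Omega$ induces the Euclidean topology, and $K_\Omega(x,y)\ge\|x-y\|/\diam\Omega$.
\item[(K3)] If $K_\Omega$ is complete, then it is geodesic and its closed balls are compact.
\end{itemize}

In a metric space $(X,d)$, the {\sl Gromov product} based at $o$ is
\[
(x|y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).
\]
It lies between $0$ and $\min\{d(o,x),d(o,y)\}$, and it changes by at most $d(o,o')$ when $o$ is replaced by $o'$. Suppose that $X$ is proper and geodesic, and fix any $o\in X$. Then the following hold (see \cite[Chapters 1 and 2]{CDP} or \cite[III.H.1 and III.H.3]{BH}).
\begin{itemize}
\item[(G1)] $X$ is Gromov hyperbolic if and only if $\min\{(x|y)_o,(y|z)_o\}-(x|z)_o$ is bounded above for $x,y,z\in X$.
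\item[(G2)] In that case $\overline X^G$ is compact and metrizable, and contains $X$ as a dense open subspace. If sequences $\{x_n\},\{y_n\}\subset X$ converge to $\xi,\eta\in\partial_GX$, then $\xi=\eta$ if and only if $(x_n|y_n)_o\to\infty$.
\end{itemize}
If the triangles of $X$ are $\delta$-thin, then every geodesic $[x,y]$ satisfies
\begin{equation}\label{dist}
d(o,[x,y])\le(x|y)_o+2\delta.
\end{equation}
Indeed, by connectedness some $z\in[x,y]$ is within $\delta$ of both $[o,x]$ and $[o,y]$. It suffices to add the inequalities $d(o,z)+d(z,x)\le d(o,x)+2\delta$ and $d(o,z)+d(z,y)\le d(o,y)+2\delta$.

The first lemma contains all the complex analysis of the proof.

\begin{lemma}\label{ball}
Let $G\subset\Omega$ be bounded domains, $x\in\Omega$ and $R>c>0$. Suppose that $G$ contains $\{z\in\Omega:K_\Omega(x,z)<R\}$. Then
\[
K_G(x,y)\le K_\Omega(x,y)-\log(1-e^{-2c})\qquad\text{whenever } K_\Omega(x,y)\le R-c.
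\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\Omega$ be a piecewise $C^1$ curve from $x$ to $y$ of length $\ell<R$, and let $s(t)$ be the length of $\gamma|_{[0,t]}$. If $f:\D\to\Omega$ is holomorphic and $f(0)=\gamma(t)$, then $K_\Omega(x,f(\zeta))\le s(t)+\tanh^{-1}|\zeta|$. Hence $f$ maps the disc $\{|\zeta|<\tanh(R-s(t))\}$ into $G$. Rescaling this disc gives
\[
k_G(\gamma(t);\gamma'(t))\le\coth(R-s(t))\,k_\Omega(\gamma(t);\gamma'(t)).
\]
The function $s$ is Lipschitz, with $s'=k_\Omega(\gamma;\gamma')$ almost everywhere. Therefore
\[
K_G(x,y)\le\int_0^\ell\coth(R-s)\,ds=\log\frac{\sinh R}{\sinh(R-\ell)}\le\ell-\log\big(1-e^{-2(R-\ell)}\big).
\]
By (K1) we may let $\ell$ tend to $K_\Omega(x,y)$.
\end{proof}

{\sl For the rest of this section, $\Omega$ satisfies condition {\rm(2)} of Theorem~\ref{main}.} Fix $o\in\Omega$ and write $K=K_\Omega$ and $h=K(o,\cdot)$. Gromov products without a superscript refer to $K$. Given $p\in\partial\Omega$, put
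\[
D=\Omega\cap U_p,\qquad E=\Omega\cap V_p.
\]
Call an open Euclidean ball $B=B(p,r)$ {\sl small} if $o\notin B$ and $B(p,2r)\subset U_p\cap V_p'$. For such a ball let
\[
\rho_B(x)=K(x,\Omega\setminus B),\qquad\text{so that }\rho_B\le h.
\]
A curve from $x\in\Omega\cap B$ to $z\in\Omega\setminus B(p,2r)$ crosses $\partial B$ at a point whose Euclidean distance from $z$ is at least $r$. By (K1) and (K2), $K(x,z)\ge\rho_B(x)+c$, where $c=r/\diam\Omega$. Thus Lemma~\ref{ball} applies to both $D$ and $E$ with $R=\rho_B(x)+c$. Setting $A=-\log(1-e^{-2c})$, we get, for $G\in\{D,E\}$,
\begin{equation}\label{loc}
x\in\Omega\cap B,\quad K(x,y)\le\rho_B(x)\quad\Longrightarrow\quad y\in G,\quad K_G(x,y)\le K(x,y)+A.
\end{equation}

\begin{lemma}\label{complete}
The distance $K$ is complete.
\end{lemma}

\begin{proof}
By (K2), a $K$-Cauchy sequence $\{x_n\}$ has a Euclidean limit $p$, and we need only exclude $p\in\partial\Omega$. In that case take a small ball $B$ centered at $p$. By (K2) again, $\liminf\rho_B(x_n)>0$. So for some $n$ we have $x_n\in B$ and $K(x_n,x_m)\le\rho_B(x_n)$ for all $m\ge n$. By \eqref{loc}, $\{x_m\}_{m\ge n}$ is bounded for $K_E$, hence relatively compact in $E$. This is impossible, since $p\notin E$.
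\end{proof}

\begin{proposition}\label{prop}
Let $B$ be a small ball centered at $p\in\partial\Omega$. There are a neighborhood $W\subset B$ of $p$ and a constant $C$ such that, for all $x,y\in\Omega\cap W$,
\begin{enumerate}
\item[(a)] $h(x)\le\rho_B(x)+C$;
\item[(b)] $K(x,y)\le K_D(x,y)\le K(x,y)+C$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are a neighborhood $W\subset B$ of $p$ and a compact set $L\subset E$ which meets every $K_E$-geodesic from $\Omega\cap W$ to $\Omega\cap\partial B$. To see this, cover the compact set $\partial\Omega\cap\partial B$ by finitely many of the open neighborhoods given by the visibility condition for the pairs $(p,q)$, $q\in\partial\Omega\cap\partial B$. Let $W$ be the intersection of $B$ with the corresponding neighborhoods of $p$. Let $L$ be the union of the corresponding compact sets and of the uncovered part of $\overline\Omega\cap\partial B$, which is compact in $E$.

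Let $x\in\Omega\cap W$. By Lemma~\ref{complete} and (K3), there is $x^*\in\Omega\setminus B$ with $K(x,x^*)=\rho_B(x)$. Since $[x,x^*]_\Omega$ crosses $\partial B$, we have $x^*\in\partial B$. Choose $w\in L\cap[x,x^*]_E$. The triangle inequality, $K\le K_E$ and \eqref{loc} give
\begin{equation}\label{key}
\begin{split}
h(x)+h(x^*)&\le2h(w)+K_E(x,w)+K_E(w,x^*)\\
&=2h(w)+K_E(x,x^*)\le\rho_B(x)+C_1,
\end{split}
\end{equation}
where $C_1=A+2\max_Lh$. This proves (a).

Since $\rho_B(x)\le h(x)$, inequality \eqref{key} also shows that $x^*$ belongs to the set $\{z\in\Omega\cap\partial B:h(z)\le C_1\}$. This is a compact subset of the domain $D$, so it has finite $K_D$-diameter $C_2$.

Now let $x,y\in\Omega\cap W$. If $K(x,y)\le\rho_B(x)+\rho_B(y)$, some $m\in[x,y]_\Omega$ satisfies $K(x,m)\le\rho_B(x)$ and $K(y,m)\le\rho_B(y)$. By \eqref{loc},
\[
K_D(x,y)\le K_D(x,m)+K_D(m,y)\le K(x,y)+2A.
\]
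Otherwise, again by \eqref{loc},
\begin{align*}
K_D(x,y)&\le K_D(x,x^*)+C_2+K_D(y^*,y)\\
&\le\rho_B(x)+\rho_B(y)+2A+C_2\le K(x,y)+2A+C_2.
\end{align*}
As $K\le K_D$, this proves (b).
\end{proof}

Fix $o'\in\Omega\cap W$, and let $(\cdot|\cdot)^D_{o'}$ be the Gromov product for $K_D$. Part (b) implies
\begin{equation}\label{products}
\big|(x|y)^D_{o'}-(x|y)_o\big|\le C+h(o'),\qquad x,y\in\Omega\cap W.
\end{equation}
Part (a) has the following consequence.

\begin{lemma}\label{sep}
Let $\{x_n\},\{y_n\}\subset\Omega$ converge to $p,q\in\overline\Omega$. If $(x_n|y_n)_o\to\infty$, then $p=q\in\partial\Omega$.
\end{lemma}

\begin{proof}
Both $h(x_n)$ and $h(y_n)$ tend to infinity, so $p,q\in\partial\Omega$. If $p\ne q$, take disjoint small balls $B,B'$ centered at $p,q$. For large $n$, the geodesic $[x_n,y_n]_\Omega$ joins these balls, so it contains a point outside $B\cup B'$. By Proposition~\ref{prop}(a) at $p$ and at $q$,
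\[
K(x_n,y_n)\ge\rho_B(x_n)+\rho_{B'}(y_n)\ge h(x_n)+h(y_n)-C-C'.
\]
Thus $(x_n|y_n)_o$ is bounded, a contradiction.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

If (1) holds, then (2) holds with $U_p=V_p=V_p'=\C^d$. Assume (2). By Lemma~\ref{complete} and (K3), $(\Omega,K)$ is proper and geodesic.

\smallskip
\noindent{\bf Gromov hyperbolicity.} If it fails, (G1) gives sequences in $\Omega$ such that
\begin{equation}\label{fail}
\min\{(x_n|y_n)_o,(y_n|z_n)_o\}-(x_n|z_n)_o\longrightarrow\infty.
\end{equation}
We may assume that the three sequences converge in $\overline\Omega$. Both $(x_n|y_n)_o$ and $(y_n|z_n)_o$ tend to infinity, so by Lemma~\ref{sep} the three limits are one point $p\in\partial\Omega$. By \eqref{products}, the divergence \eqref{fail} persists for the Gromov products of $D=\Omega\cap U_p$. This contradicts (G1) for $D$.

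\smallskip
\noindent{\bf Visibility.} Suppose that distinct points $p,q\in\partial\Omega$ violate the visibility condition. Since the sets $\{h\le n\}$ are compact, there are $x_n\to p$, $y_n\to q$ and geodesics with $K(o,[x_n,y_n]_\Omega)\to\infty$. By \eqref{dist}, $(x_n|y_n)_o\to\infty$, which contradicts Lemma~\ref{sep}.

\smallskip
\noindent{\bf Extension of the identity.} Let $\Gamma$ be the closure of $\{(x,x):x\in\Omega\}$ in the compact space $\overline\Omega^G\times\overline\Omega$. Both projections of $\Gamma$ are onto, because their images are compact and contain $\Omega$.

Let $(\xi,p),(\xi,q)\in\Gamma$ be the limits of $(x_n,x_n)$ and $(y_n,y_n)$. If $\xi\in\Omega$, then $p=q=\xi$. If $\xi\in\partial_G\Omega$, then $(x_n|y_n)_o\to\infty$ by (G2), and $p=q\in\partial\Omega$ by Lemma~\ref{sep}. So $\Gamma$ is the graph of a surjection $\Phi:\overline\Omega^G\to\overline\Omega$ which extends the identity and maps $\partial_G\Omega$ into $\partial\Omega$. Its graph being compact, $\Phi$ is continuous.\qed

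\subsection{Proof of Corollary~\ref{model}}

Let $p\in\partial\Omega$ and $D=\Omega\cap U_p$. Since $D$ is a Gromov model domain, (G2) shows that two sequences in $D$ converging to points of $\partial D$ have the same limit exactly when their Gromov product for $K_D$ tends to infinity. By \eqref{dist}, $D$ is visible, as in the visibility step above. Hence $\Omega$ satisfies (2) with $V_p=V_p'=U_p$, and it remains to show that $\Phi$ is injective on $\partial_G\Omega$.

Suppose that $\xi,\eta\in\partial_G\Omega$ and $\Phi(\xi)=\Phi(\eta)=p$. Take sequences $x_n\to\xi$ and $y_n\to\eta$ in $\Omega$. Both converge to $p$ in $\overline\Omega$, so $(x_n|y_n)^D_{o'}\to\infty$. By \eqref{products}, $(x_n|y_n)_o\to\infty$, and (G2) gives $\xi=\eta$. Thus $\Phi$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.\qed

\end{document}
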